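\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Blast waves out of rest]{Blast waves out of rest: non-uniqueness of spherically symmetric weak solutions of the compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider isentropic viscous flow in a ball of dimension $N=1,2,3$, with constant viscosities, no force and any adiabatic exponent $\gamma>1$. Every spherically symmetric datum with $H^1$ velocity and density bounded above and below, including the state of rest, is shown to have a continuum of spherically symmetric weak solutions. These solutions are limits of smooth flows. Their velocity gradient is integrable, they satisfy the energy inequality from almost every positive time, and their energy is $O(t^{-\sigma})$ as $t\to0$ for every $\sigma>N/(N+1)$. They violate the energy inequality at the initial time.

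As a consequence, the state of rest on the torus of any dimension $d\ge1$ has a continuum of weak solutions with velocity in $L^p_tL^\infty_x$ for all $p<2$. The proof does not use convex integration. It rests on a bound for the speed at which a disturbance of unbounded energy can enter a viscous gas.
\end{abstract}

\maketitle

\section{Introduction and main results}

The density $\rho$ and velocity $U$ of an isentropic viscous gas obey
\begin{equation}\label{ns}
\begin{cases}
\rho_t+\div(\rho U)=0,\\
(\rho U)_t+\div(\rho U\otimes U)+\nabla P=\mu\Delta U+(\mu+\lambda)\nabla\div U,
\end{cases}
\end{equation}
where
\[
P=a\rho^\gamma,\qquad a>0,\quad\gamma>1,\qquad \mu>0,\quad\kappa:=2\mu+\lambda>0 .
\]
The gas fills the ball $\Omega=B_R\subset\mathbb R^N$, $N\in\{1,2,3\}$, and we prescribe
\begin{equation}\label{ibc}
(\rho,\rho U)|_{t=0}=(\rho_0,\rho_0U_0),\qquad U|_{\partial\Omega}=0 .
\end{equation}
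Data and solutions are spherically symmetric:
\[
\rho=\rho(t,r),\qquad U=u(t,r)\frac xr,\qquad r=|x|.
\]
For $N=1$ this means that $\rho$ is even and $U$ is odd. We assume that
\begin{equation}\label{data}
0<\underline\rho\le\rho_0\le\overline\rho,\qquad |u_0(r)|\le C_0\,r^{-(N-1)/4}.
\end{equation}
The second condition holds for every symmetric $U_0\in H^1_0(\Omega)$.

Global weak solutions of finite energy were constructed by Lions \cite{L} and Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP}. Under spherical symmetry they were obtained by Hoff \cite{H92} for $\gamma=1$ and by Jiang--Zhang \cite{JZ} for all $\gamma>1$. The uniqueness theorems are of two kinds. Those of the first kind compare solutions with additional regularity \cite{H06,DM,PV}. Among them is the theorem of Huang \cite{Hu}, which treats the symmetric problem for short times, with $\rho_0$ as in \eqref{data} and $U_0\in H^1$. Those of the second kind compare a regular solution with a weak one which satisfies the energy inequality from $t=0$ \cite{Ger,FJN}.

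In the opposite direction, Li--Qu--Zeng--Zhang \cite{LQZZ} proved non-uniqueness by convex integration when the shear viscosity is replaced by a weaker fractional one. Huang--Zhou \cite{HZ} recently reached the classical viscosity. They construct infinitely many distributional solutions issuing from rest on $\mathbb T^d$, $d\ge3$. Their construction needs three independent directions, and their notion of solution puts both derivatives of the viscous term on the test function. Non-uniqueness for the one-dimensional system in subcritical Besov spaces is studied in \cite{1D}.

One might hope that uniqueness returns for symmetric solutions which are limits of smooth flows and dissipate energy at all positive times. We show that it does not, for any datum satisfying \eqref{data}.

Put $n=N-1$ and $dV=r^n\,dr$. In the radial variable, \eqref{ns} becomes
\begin{equation}\label{rad}
\rho_t+u\rho_r+\rho D=0,\qquad \rho(u_t+uu_r)=G_r,
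\end{equation}
where $D=u_r+nu/r$ is the divergence of $U$ and $G=\kappa D-P$ is the effective flux. The energy and the dissipation are
\[
E(t)=\int\Big(\frac{\rho u^2}2+\frac P{\gamma-1}\Big)dV,\qquad
\cD(t)=\int D^2\,dV=\int\Big(u_r^2+n\frac{u^2}{r^2}\Big)dV,
\]
and $E_0$ denotes the energy of $(\rho_0,U_0)$.

We call $(\rho,U)$ a \emph{weak solution} of \eqref{ns}--\eqref{ibc} if, for every $T>0$,
\[
0\le\rho\in C([0,T];L^1(\Omega)),\quad U\in L^1(0,T;H^1_0(\Omega)),\quad E\in L^1(0,T),
\]
and if
\begin{gather}
\int_0^\infty\!\!\int_\Omega(\rho\phi_t+\rho U\cdot\nabla\phi)\,dxdt+\int_\Omega\rho_0\phi(0)\,dx=0,\label{w1}\\
\int_0^\infty\!\!\int_\Omega(\rho U\cdot\Phi_t+\mathbb M:\nabla\Phi)\,dxdt+\int_\Omega\rho_0U_0\cdot\Phi(0)\,dx=0\label{w2}
\end{gather}
for all $\phi\in C_c^\infty([0,\infty)\times\mathbb R^N)$ and $\Phi\in C_c^\infty([0,\infty)\times\Omega;\mathbb R^N)$. Here
\[
\mathbb M=\rho U\otimes U-\mu\nabla U+\big(P-(\mu+\lambda)\div U\big)I .
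\]

\begin{theorem}\label{t1}
Let $N\in\{1,2,3\}$ and $\gamma>1$, and assume \eqref{data}. For every $\Lambda>E_0$ there is a global spherically symmetric weak solution of \eqref{ns}--\eqref{ibc} with the following properties.
\begin{enumerate}
\item $\esssup_{0<t<1}t^{7/8}E(t)=\Lambda$. In particular, different values of $\Lambda$ give different solutions.
\item For almost all $0<s<t$,
\begin{equation}\label{ei}
E(t)+\kappa\int_s^t\cD\,d\tau\le E(s).
\end{equation}
\item For every $\sigma>\frac N{N+1}$ we have $E(t)\le C_\sigma t^{-\sigma}$ for almost all $t\in(0,1)$. Moreover, for every $T>0$,
\[
E\in L^p(0,T)\ \text{ for }p<\tfrac{N+1}N,\qquad
\nabla U\in L^p(0,T;L^2(\Omega))\ \text{ for }p<\tfrac{2N+2}{2N+1}.
\]
\item For all $T,m>0$, the density is bounded above and away from zero on the set where $t\le T$ and $\int_0^r\rho\,dV>m$.
\end{enumerate}
\end{theorem}

\begin{remark}
The solutions are limits of smooth flows which receive an outward kick in a shell of radius $\eps\to0$. The kick vanishes in the sense of distributions, but its effect does not. The exponent $N/(N+1)$ is that of the momentum-conserving ``snowplow'' phase of a blast wave \cite{OM}. Heuristically, a shell of radius $\ell$ and mass $\ell^N$ with fixed radial momentum has $\ell\sim t^{1/(N+1)}$ and energy $\ell^{-N}$. This picture is not used in the proof. Concentrating the data while tuning their size is familiar from the very singular solutions of parabolic equations, for which see \cite{BPT}.
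\end{remark}

\begin{remark}
By (1) and (2), $E(t)>E_0$ for almost all small $t$. Thus Theorem \ref{t1} does not settle the question, recalled in \cite{Hu}, whether the finite energy solutions of \cite{JZ} are unique. It shows that the energy inequality at $t=0$ cannot be replaced by \eqref{ei} together with integrability of the energy, even under spherical symmetry and even at rest. We do not prove that the exponent $N/(N+1)$ is optimal.
\end{remark}

The case $N=1$ gives solutions in every dimension. On the torus, weak solutions are defined in the same way with periodic test functions.

\begin{theorem}\label{t2}
Let $d\ge1$ and $\gamma>1$. On $\mathbb T^d$, the system \eqref{ns} with $(\rho_0,U_0)=(1,0)$ has a continuum of global weak solutions which satisfy the energy inequality from almost every positive time and, for every $T>0$,
\[
U\in L^p(0,T;L^\infty),\quad E\in L^p(0,T)\quad(p<2),\qquad
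\nabla U\in L^p(0,T;L^2)\quad(p<\tfrac43).
\]
\end{theorem}

\begin{remark}
The range $p<2$ is the one obtained for the momentum in \cite{HZ}, and for incompressible flow by Cheskidov--Luo \cite{CL}. The value $p=2$ is the Prodi--Serrin endpoint. Compared with \cite{HZ}, Theorem \ref{t2} includes $d=1,2$ and gives dissipative solutions with an integrable viscous stress. On the other hand, the densities in \cite{HZ} are uniformly bounded and positive, which we do not claim.
\end{remark}

\section{Proof of Theorem \ref{t1}}

Following Hoff \cite{H92}, we approximate in the shells $\eps<r<R$, with $u=0$ at both ends and $\eps\le R/100$. Choose $\rho_{0,\eps}\in C^\infty[\eps,R]$, constant near both ends, and $u_{0,\eps}\in C_c^\infty(4\eps,R)$. We require that they satisfy \eqref{data} with $2C_0$ in place of $C_0$, and that they converge almost everywhere to $\rho_0$ and $u_0$. Fix a nonzero function $0\le b\in C_c^\infty(2,3)$. For $q\ge0$ we take the initial data
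\begin{equation}\label{kick}
\rho(0,r)=\rho_{0,\eps}(r),\qquad u(0,r)=u_{0,\eps}(r)+q\,\eps^{-N}b(r/\eps).
\end{equation}
They agree with an equilibrium near both ends, so all compatibility conditions hold. By the classical theory in an interval or a shell \cite{Ka,KS,CK}, the system \eqref{rad} has a unique global smooth solution with positive density, and it depends continuously on $q$ on bounded time intervals. This solution satisfies
\begin{equation}\label{en}
E'=-\kappa\cD,\qquad E(0)\le C(1+q^2\eps^{-N}).
\end{equation}

Let $r(t,z)$ be the position of the particle which starts at $z\in[\eps,R]$. We set
\[
y(z)=\int_\eps^z\rho_{0,\eps}\,dV,\qquad dy=\rho_{0,\eps}(z)z^n\,dz,\qquad v=1/\rho,\qquad v_0=1/\rho_{0,\eps}.
\]
Limits in integrals against $dy$ refer to the label $z$. In Lagrangian variables,
\begin{equation}\label{lag}
r_t=u,\qquad r^nr_y=v,\qquad v_t=(r^nu)_y=vD,\qquad u_t=r^nG_y .
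\end{equation}

The plan is to choose $q$ so that $\max_{0\le t\le1}t^{7/8}E(t)=\Lambda$, and then to prove that this maximum cannot be attained at a small time. Accordingly, in the four lemmas below we assume that
\begin{equation}\label{H}
E(t)\le Kt^{-\theta}\quad(0<t\le1),\qquad\text{where }\ \frac N{N+1}<\theta<1 .
\end{equation}
The letters $C,c$ denote positive constants which may depend on the data, on $K$ and on the exponents, but never on $\eps$ or $q$. From \eqref{en}, \eqref{H} and dyadic summation we get, for $t\le1$,
\begin{equation}\label{dy}
\int_{t/2}^t\cD\le Ct^{-\theta},\qquad\int_0^tE\le Ct^{1-\theta},\qquad\int_0^t\cD^{1/2}\le Ct^{(1-\theta)/2}.
\end{equation}

We begin with a localized virial estimate. Related estimates near the centre appear in \cite{JZ}. Fix a smooth function $0\le\chi\le1$ which equals $1$ on $[0,R/2]$ and vanishes near $R$. For $\eps\le L\le R/2$ put
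\[
\varphi_L=\frac{r-\eps^Nr^{-n}}{L+r},\qquad J_L(t)=\int\rho u\,\chi\varphi_L\,dV .
\]
Let $\omega(L)$ be $L^{-1/2}$, $(\log(R/L))^{1/2}$ or $1$, according as $N=1,2$ or $3$.

\begin{lemma}\label{l1}
Assume \eqref{H}. For $0<\tau\le1$,
\begin{equation}\label{vir}
\frac1L\int_0^\tau\!\!\int_\eps^L(\rho u^2+P)\,dVdt\le C\big(1+J_L(\tau)_++\omega(L)\tau^{(1-\theta)/2}\big).
\end{equation}
Moreover, for every $T\ge1$,
\begin{equation}\label{vir2}
\int_0^T\!\!\int_\eps^L(\rho u^2+P)\,dVdt\le C_T\,L\,\omega(L),\qquad q\le C\omega(\eps).
\end{equation}
\end{lemma}

\begin{proof}
For a radial function $f$ write $\div f=f'+nf/r$. The numerator $h=r-\eps^Nr^{-n}$ satisfies $0\le h\le r$, $h'\ge1$ and $\div h=N$. Hence
\[
0\le\varphi_L\le1,\qquad \frac L{(L+r)^2}\le\varphi_L'\le\div\varphi_L\le\frac N{L+r}.
\]
The function $\varphi=\chi\varphi_L$ vanishes at both ends, and $\|\div\varphi\|_{L^2(dV)}\le C\omega(L)$. By \eqref{rad},
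\[
J_L'=\int\big(\rho u^2\varphi'+P\div\varphi\big)dV-\kappa\int D\div\varphi\,dV .
\]
The first integrand is at least $(\rho u^2+P)/(4L)$ for $r\le L$ and is nonnegative for $r\le R/2$. Its integral over $r\ge R/2$ is at least $-CE$. Therefore
\[
J_L(0)+\frac1{4L}\int_0^\tau\!\!\int_\eps^L(\rho u^2+P)\,dVdt
\le J_L(\tau)+C\int_0^\tau\big(E+\omega(L)\cD^{1/2}\big)dt .
\]
Since $q\ge0$, we have $J_L(0)\ge-C$, and \eqref{vir} follows from \eqref{dy}. For $\tau=T\ge1$ we have $|J_L(T)|\le CE(1)^{1/2}\le C$, which gives the first bound in \eqref{vir2}. Finally, $\varphi_\eps\ge1/3$ on $(2\eps,3\eps)$, so $J_\eps(0)\ge cq-C$. This gives the second bound.
\end{proof}

The next lemma is the main step. It says that, however the energy is distributed, the gas outside a small ball remains almost undisturbed.

\begin{lemma}\label{l2}
Assume \eqref{H}, let $0<\alpha<\frac{2-\theta}{N+2}$, and put
\[
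Z(t)=4\eps+t^\alpha+\int_0^ts^{\alpha+\theta}\cD(s)\,ds .
\]
Then $Z(t)\le4\eps+Ct^\alpha$ for $t\le1$. There is $t_1\in(0,1)$, independent of $\eps$ and $q$, such that $Z(t_1)\le R/4$ and
\begin{equation}\label{calm}
\Big|\log\frac v{v_0}\Big|\le1,\qquad|r-z|\le\frac z2\qquad\text{for }0\le t\le t_1,\ Z(t)\le z\le R .
\end{equation}
Moreover,
\begin{equation}\label{A}
A(t):=\int_0^t\!\!\int_{Z(s)}^Ru^2\,dyds\le CZ(t)^N\qquad(t\le t_1).
\end{equation}
\end{lemma}

\begin{proof}
The upper bound for $Z$ follows from \eqref{dy}. It implies $Z(t)\le CZ(t/2)$, and $Z(t_1)\le R/4$ for small $t_1$. Since $\theta>N/(N+1)$, we have $\alpha<1/(N+1)$. Fix $\delta>0$ with
\begin{equation}\label{delta}
\delta<\min\Big\{\frac18,\ 1-2\alpha,\ 1-N\alpha,\ \frac{2-\theta-(N+2)\alpha}3\Big\}.
\end{equation}

\emph{Step 1. A potential for the velocity.} Define
\[
g(t,z)=n\int_z^R\frac{u^2}{r^N}\,dy,\qquad\zeta=\int_0^t(G+g)\,ds,\qquad\bar u=\Big(\frac rz\Big)^nu_{0,\eps}(z).
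\]
By \eqref{lag}, $(u/r^n)_t=(G+g)_y$. Hence, for $z\ge4\eps$,
\begin{equation}\label{zeta}
r^n\zeta_y=u-\bar u,\qquad\zeta_t=\kappa D-P+g,\qquad
\kappa\log\frac v{v_0}=\zeta+\int_0^t(P-g)\,ds .
\end{equation}

Let $\eta\in(0,\kappa/2]$ be a small constant, to be fixed in Step 3. Let $\tau\in(0,t_1]$ be the largest time such that $|\zeta|\le\eta$ and the two inequalities in \eqref{calm} hold on
\[
Q_\tau=\{(t,z):0\le t\le\tau,\ Z(t)\le z\le R\}.
\]
We shall improve all three bounds on $Q_\tau$ when $t_1$ is small, with constants independent of $\tau$. Continuity then gives $\tau=t_1$.

Since $Z$ increases, $(t,z)\in Q_\tau$ implies $(s,z)\in Q_\tau$ for $s\le t$. On $Q_\tau$ the quantities $v$, $1/v$, $P$, $r/z$ and $z/r$ are bounded. By \eqref{data} and $n\alpha\le1/2$, we also have
\begin{equation}\label{ubar}
\bar u^2\le CZ^{-n/2}\le Ct^{-1/4},\qquad\int_Z^R\bar u^2\,dy\le C .
\end{equation}

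\emph{Step 2. The boundary of $Q_\tau$ outruns the gas.} We claim that
\begin{equation}\label{speed}
|u|\le Ct^\delta Z'(t)\qquad\text{on }Q_\tau .
\end{equation}
Let $\ell=t^{1-\alpha-\delta}$. By \eqref{delta}, $\ell\le Z/2$ when $t_1$ is small. Given $z\ge Z(t)$, take an interval $I\subset[Z(t),R]$ of length $\ell$ which contains $z$. At some $z'\in I$ we have $|\zeta_z|\le2\eta/\ell$. Then \eqref{zeta} and \eqref{ubar} give $|u(t,z')|\le C/\ell$. The oscillation of $r^nu$ over $I$ is at most
\[
\int_Iv|D|\,dy\le C(\ell z^n\cD)^{1/2}.
\]
Consequently,
\[
|u(t,z)|\le\frac C\ell+C\Big(\frac{\ell\cD}{Z^n}\Big)^{1/2}
\le\frac C\ell+C\frac{\ell^2\cD}{Z^n}
\le Ct^\delta\big(t^{\alpha-1}+t^{\alpha+\theta}\cD\big).
\]
In the last step we used $Z\ge t^\alpha$ and the last condition in \eqref{delta}. This proves \eqref{speed}. Integrating it in time, we obtain
\begin{equation}\label{disp}
|r-z|\le Ct^\delta Z(t)\le Ct^\delta z\qquad\text{on }Q_\tau .
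\end{equation}

\emph{Step 3. An $L^2$ estimate.} For a function $H(\zeta,t)$, the equations \eqref{lag} and \eqref{zeta} give
\[
(vH)_t=(r^nu)_y(H+\kappa H_\zeta)+v\big(H_t+H_\zeta(g-P)\big).
\]
We integrate over $Z(t)<z<R$ and use $u(t,R)=0$ to get
\begin{equation}\label{Hid}
\begin{aligned}
\frac d{dt}\int_Z^RvH\,dy={}&-\Big[\rho_{0,\eps}z^nZ'vH+r^nu(H+\kappa H_\zeta)\Big]_{z=Z}\\
&-\int_Z^R(H_\zeta+\kappa H_{\zeta\zeta})\,u(u-\bar u)\,dy\\
&+\int_Z^Rv\big(H_t+H_\zeta(g-P)\big)dy .
\end{aligned}
\end{equation}
Take $H=\zeta^2/2$. By \eqref{speed}, the first line on the right is at most $Ct^\delta Z^nZ'$. Since $|\zeta|\le\kappa/2$, the second is at most $-\frac\kappa4\int_Z^Ru^2dy+C$. By Fubini's theorem and $y\le Cr^N$,
\[
\int_Z^Rg\,dy\le n\int_Z^R\frac{u^2}{r^N}\,y\,dy\le C\int_Z^Ru^2\,dy .
\]
So the third line is at most $C_1\eta\int_Z^Ru^2dy+C$, with $C_1$ independent of $\eta$. We now fix $\eta$ so that $C_1\eta\le\kappa/8$. Since $\zeta(0,\cdot)=0$ and $t\le t^\delta Z^N$, we find
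\begin{equation}\label{A2}
A(t)\le Ct^\delta Z(t)^N\qquad(t\le\tau).
\end{equation}
Next, $g(s,Z(s))\le CZ(s)^{-N}A'(s)$. Summing over dyadic time intervals and using $Z(s)\le CZ(s/2)$, we deduce that
\begin{equation}\label{B}
B(t):=\int_0^tg(s,Z(s))\,ds\le Ct^\delta .
\end{equation}

\emph{Step 4. An $L^\infty$ estimate.} Let $C_2$ bound $P$ on $Q_\tau$, and put $\beta(t)=B(t)+C_2t$. Since $g\ge0$ is nonincreasing in $z$, we have $|g-P|\le\beta'$ on $Q_\tau$. Fix $p=5/\delta$. For either choice of sign let
\[
w=(\pm\zeta-\beta)_+\le\eta,\qquad H=w^p,\qquad Y(t)=\int_Z^Rvw^p\,dy .
\]
The third line of \eqref{Hid} is nonpositive. In the second line, the coefficient
\[
H_\zeta+\kappa H_{\zeta\zeta}=pw^{p-2}\big(\kappa(p-1)\pm w\big)
\]
is nonnegative, and $-u(u-\bar u)\le\bar u^2/4$. By \eqref{ubar}, H\"older's inequality and Young's inequality, this line is at most
\[
Ct^{-1/4}Y^{1-2/p}\le Ct^{-1/2}\big(Y+t^{p/8}\big).
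\]
By \eqref{speed}, the first line is at most
\[
Z^nZ'\big(Ct^\delta w^{p-1}-cw^p\big)\big|_{z=Z}\le Ct^{p\delta}Z^nZ' .
\]
Gronwall's inequality gives $Y(t)\le Ct^{p\delta}=Ct^5$. Hence
\[
\int_Z^Rw^p\,dz\le CZ^{-n}Y\le Ct^4 .
\]
On the other hand, \eqref{zeta} and \eqref{H} give
\[
\int_Z^R\zeta_z^2\,dz\le CZ^{-n}(1+E)\le Ct^{-2}.
\]
The interval $[Z,R]$ has length at least $R/2$, so
\[
\sup_{[Z,R]}w^{1+p/2}\le C\Big(\int_Z^Rw^p\,dz\Big)^{1/2}\big(1+\|\zeta_z\|_{L^2(Z,R)}\big)\le Ct .
\]
Together with \eqref{B}, this shows that $|\zeta|\le C(t^\delta+t^{2/(p+2)})$ on $Q_\tau$. The last identity in \eqref{zeta} gives the same bound for $|\log(v/v_0)|$, because $\int_0^tg(s,z)\,ds\le B(t)$. These bounds and \eqref{disp} strictly improve the three assumptions when $t_1$ is small. Thus $\tau=t_1$, and \eqref{A} follows from \eqref{A2}.
\end{proof}

Lemma \ref{l2} confines the excess energy to a small ball, and Lemma \ref{l1} limits the time it can spend there. Together they improve \eqref{H}.

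\begin{lemma}\label{l3}
Assume \eqref{H}. For every $\sigma>N/(N+1)$,
\begin{equation}\label{rate}
E(t)\le C_\sigma t^{-\sigma}\qquad(0<t\le1).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\alpha$ with $1-\theta<\alpha<\frac{2-\theta}{N+2}$. This is possible because $\theta>N/(N+1)$. Let $Z$ and $t_1$ be as in Lemma \ref{l2}.

\emph{Step 1. Two bounds for $N=1$.} We claim that in this case
\begin{equation}\label{1d}
q\le C\log\frac R\eps,\qquad J_L(t)\le C\log\frac RL\quad(t\le t_1).
\end{equation}
Define
\[
\Psi(t,z)=\int_0^tG\,ds-\int_z^Ru(0,\cdot)\,dy,
\]
so that $\Psi_y=u$ and $\Psi_t=G$. Then
\[
\frac d{dt}\int\Psi v\,dy=\int(Gv+\Psi u_y)\,dy=-\int(\rho u^2+P)\,dr .
\]
Initially $\int\Psi v\,dy\ge-C-Cq\eps\ge-C$, by \eqref{vir2}. By \eqref{dy}, the integral is still bounded below at $t=1$. The oscillation of $\Psi(1,\cdot)$ is at most $CE(1)^{1/2}$. Hence $\Psi(1,\cdot)\ge-C$. Since $G\le\kappa(\log v)_t$, it follows that for $0\le t\le1$
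\begin{equation}\label{psi}
-\Psi(t,z)\le C+\kappa\log\frac{v(1,z)}{v(t,z)}\le C\log\frac RL+CL\,\frac{v(1,z)}{v(t,z)}.
\end{equation}
At time $t$ we have $dr=v(t,z)\,dy$, so
\[
\int\frac{v(1,z)}{v(t,z)}\,dr=\int v(1,z)\,dy\le R .
\]
On $(\eps,2\eps)$ we have $-\Psi(0,\cdot)\ge cq-C$. Averaging \eqref{psi} over this interval, with $t=0$ and $L=\eps$, gives the first bound in \eqref{1d}.

For the second, write
\[
J_L(t)=-\int\Psi\chi\varphi_L'\,dr-\int\Psi\chi'\varphi_L\,dr .
\]
We have $0\le\chi\varphi_L'\le1/L$ and $\int\chi\varphi_L'\,dr\le1$. So \eqref{psi} bounds the first term by $C\log(R/L)$. The particles with $r\ge R/2$ have labels $z\ge Z(t)$, because $r(t,Z(t))\le3R/8$. For them $|\Psi|\le C$, by \eqref{calm} and $\int_0^tG=\kappa\log(v/v_0)-\int_0^tP$. Thus the second term is bounded, and \eqref{1d} is proved.

\emph{Step 2. Improving the exponent.} Let $\eps^{1/\alpha}\le t\le t_1$, and put $L=\frac32Z(t)$, which is comparable to $t^\alpha$. For $s\le t$, the particles with $z\le Z(s)$ lie in $r\le L$. The remaining ones are controlled by \eqref{calm} and \eqref{A}. Since $E$ is nonincreasing,
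\[
tE(t)\le\int_0^tE\,ds\le C\int_0^t\!\!\int_\eps^L(\rho u^2+P)\,dVds+CZ(t)^N+Ct .
\]
For $N=2,3$ we use \eqref{vir2}. For $N=1$ we use \eqref{vir} with $\tau=t$, and \eqref{1d}. In all cases,
\[
tE(t)\le Ct^\alpha\log\frac2t+Ct^{(\alpha+1-\theta)/2}\le Ct^{(\alpha+1-\theta)/2},
\]
because $\alpha>1-\theta$. In other words,
\begin{equation}\label{better}
E(t)\le Ct^{-\theta'},\qquad\theta'=\frac{1+\theta-\alpha}2 .
\end{equation}
For $t\le\min\{\eps^{1/\alpha},t_1\}$, we use \eqref{en} and the bounds on $q$ in \eqref{vir2} and \eqref{1d}:
\[
E(t)\le C\eps^{-N}\log^2\frac R\eps\le Ct^{-N\alpha}\log^2\frac2t .
\]
This again gives \eqref{better}, since $N\alpha<1-\alpha<\theta'$. For $t_1\le t\le1$, \eqref{better} follows from \eqref{H}.

We may take $\alpha$ arbitrarily close to $\frac{2-\theta}{N+2}$. So \eqref{H} remains true, with a new constant, for every exponent greater than
\[
\frac{(N+3)\theta+N}{2N+4}.
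\]
This affine function of $\theta$ is a contraction with fixed point $N/(N+1)$. Finitely many repetitions prove \eqref{rate}.
\end{proof}

The last lemma supplies compactness. It adapts the pressure estimate of \cite{L} and the representation formula of Kazhikhov--Shelukhin \cite{KS}.

\begin{lemma}\label{l4}
Assume \eqref{H}. Fix $T\ge1$, $t_0\in(0,1)$ and $r_0,z_0\in(0,R)$. The following statements hold for all small $\eps$, with constants depending on these parameters.
\begin{enumerate}
\item $\int_{t_0}^T\int_{r_0}^R\rho^{\gamma+1}\,dVdt\le C$.
\item On $[0,T]\times[z_0,R]$ we have $r\ge c$ and $c\le v\le C$. Along any sequence $\eps\to0$, the functions $v$ are precompact in $C([0,T];L^1(z_0,R))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $M=y(R)$. Let $0\le\varphi(r)\le1$ be smooth, equal to $0$ for $r\le r_0/2$ and to $1$ for $r\ge r_0$. By \eqref{lag},
\[
\frac d{dt}\int(y-M)\varphi u\,dy=\int(y-M)\varphi'u^2\,dy-\int(y-M)G\div\varphi\,dV-\int G\varphi r^n\,dy .
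\]
On $[t_0,T]$ the energy is bounded and $\cD$ is integrable. Hence $\int_{t_0}^T\int G\varphi r^n\,dydt$ is bounded. Its viscous part is $\kappa$ times the time integral of
\[
\int D\varphi r^n\,dy=\frac d{dt}\int\varphi r^n\log v\,dy-\int(\varphi r^n)'\,u\log v\,dy .
\]
This time integral is bounded too, since
\begin{equation}\label{logv}
\int(\log v)^2\,dy\le C\int(v+v^{1-\gamma})\,dy\le C(1+E).
\end{equation}
So $\int_{t_0}^T\int P\varphi r^n\,dydt\le C$, which proves (1) because $dy=\rho\,dV$.

(2) Fix $\alpha$ as in Lemma \ref{l2}, and choose $t_2\in(0,t_1]$ such that $Z(t_2)\le z_0$ for all small $\eps$. Put
\[
\psi=\int_0^tG\,ds=\kappa\log\frac v{v_0}-\int_0^tP\,ds .
\]
For $t\le t_2$ and $z\ge z_0$, \eqref{calm} shows that $r\ge z_0/2$ and that $P$ and $\psi$ are bounded. For $t\ge t_2$, the region $r<r(t,z_0)$ contains a mass at least $c$, while $\int\rho^\gamma dV\le C$. Hence $r(t,z_0)\ge c$ by H\"older's inequality. Now
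\[
\psi_y=\frac u{r^n}-\frac{u_{0,\eps}}{z^n}+n\int_0^t\frac{u^2}{r^N}\,ds .
\]
By \eqref{dy}, the variation of $\psi(t,\cdot)$ on $[z_0,R]$ is at most $C(1+E(t)^{1/2})$. For $t\ge t_2$ its mean on this interval is bounded, by (1) and \eqref{logv}. So $|\psi|\le C$ on $[0,T]\times[z_0,R]$.

The equation $\kappa(v^\gamma)_t=\gamma(Gv^\gamma+a)$ integrates to
\begin{equation}\label{KS}
v^\gamma=e^{\gamma\psi/\kappa}\Big(v_0^\gamma+\frac{\gamma a}\kappa\int_0^te^{-\gamma\psi/\kappa}\,ds\Big),
\end{equation}
which gives $c\le v\le C$. By \eqref{dy}, the functions $\psi$ are then equicontinuous in time with values in $L^1(z_0,R)$. For each $t>0$ they are bounded in $BV(z_0,R)$. The Arzel\`a--Ascoli theorem makes them precompact in $C([0,T];L^1(z_0,R))$. By \eqref{KS} and the convergence of $\rho_{0,\eps}$, the same holds for $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
\emph{Step 1. Choice of the kick.} Fix $\Lambda>E_0$. For small $\eps$, consider the continuous function
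\[
F(q)=\max_{0\le t\le1}t^{7/8}E(t).
\]
For $q=0$ the initial energy tends to $E_0$ as $\eps\to0$, so $F(0)<\Lambda$. If $F(q)\le\Lambda$, then \eqref{H} holds with $\theta=7/8$ and $K=\Lambda$, and Lemma \ref{l1} gives $q\le C\omega(\eps)$. Hence $F(q)>\Lambda$ for large $q$, and there is $q_\eps$ with $F(q_\eps)=\Lambda$.

Denote the corresponding solution by $(\rho^\eps,U^\eps)$, extended by zero to $B_\eps$. Denote its energy by $E^\eps$ and its dissipation by $\cD^\eps$. All four lemmas apply to it. By \eqref{rate} with $\sigma=13/16$, the maximum defining $F(q_\eps)$ is attained at a time $t_\eps$ with
\begin{equation}\label{late}
\Lambda\le Ct_\eps^{1/16}.
\end{equation}
By \eqref{rate} and \eqref{en}, $\int_{t/2}^t\cD^\eps\le C_\sigma t^{-\sigma}$. Thus $E^\eps$ and $\nabla U^\eps$ are bounded in the spaces listed in (3). Along a subsequence, $t_\eps\to\bar t\in(0,1]$ and $U^\eps\rightharpoonup U$ in $L^p(0,T;H^1_0)$ for some $p>1$ and all $T$. We pass to further subsequences without comment.

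\emph{Step 2. Convergence of the density and pressure.} By Lemma \ref{l4}, $v^\eps\to v$ in $C([0,T];L^1(z_0,R))$ for all $T$ and $z_0$. Since
\[
r^\eps(t,z)^N=R^N-N\int_z^Rv^\eps\,dy,
\]
the flows converge uniformly on $[0,T]\times[z_0,R]$, and the limit $r(t,\cdot)$ is bi-Lipschitz there.

Consider the part of $\rho^\eps(t)$ carried by the labels $z>z_0$. It is the image of $dy$ under the flow, so it converges weakly. The square of its $L^2(dV)$ norm is $\int_{z_0}^R(v^\eps)^{-1}dy$, which converges to the corresponding value for the limit. Both facts hold along any convergent sequence of times. So this part converges in $C([0,T];L^2)$. The rest of $\rho^\eps$ has mass at most $Cz_0^N$. Therefore
\[
\rho^\eps\to\rho\quad\text{in }C([0,T];L^1(\Omega)),\qquad\rho(0)=\rho_0,
\]
and (4) holds.

By \eqref{rate} and \eqref{vir2}, the integral of $\rho^\eps|U^\eps|^2+P(\rho^\eps)$ over
\begin{equation}\label{tail}
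\big((0,t_0)\times\Omega\big)\cup\big((0,T)\times B_{r_0}\big)
\end{equation}
tends to zero as $t_0,r_0\to0$, uniformly for $\eps\le r_0$. On the complement of this set, $\rho^\eps$ is bounded in $L^{\gamma+1}$. Hence $P(\rho^\eps)\to P(\rho)$ in $L^1((0,T)\times\Omega)$.

\emph{Step 3. Convergence of the kinetic energy.} On $(t_0,T)\times(r_0,R)$ we have $u^\eps\rightharpoonup u$ in $L^2_tH^1_r$. The momenta $\rho^\eps u^\eps$ are bounded in $L^\infty_tL^{2\gamma/(\gamma+1)}_r$, and by \eqref{rad} their time derivatives are bounded in $L^2_tH^{-2}_r$. The Aubin--Lions lemma \cite{S} gives $\rho^\eps u^\eps\to\rho u$ in $C_tH^{-1}_r$. Since $u^\eps(t,R)=0$, it follows that
\[
\int_{t_0}^T\!\!\int\varphi\rho^\eps(u^\eps)^2\,dVdt\to\int_{t_0}^T\!\!\int\varphi\rho u^2\,dVdt
\]
for every smooth $\varphi(r)$ which vanishes near the origin. By the uniform smallness on \eqref{tail}, the norms of $\sqrt{\rho^\eps}\,U^\eps$ in $L^2((0,T)\times\Omega)$ converge to the norm of $\sqrt\rho\,U$. This function is also the weak limit, by Step 2. So the convergence is strong.

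Consequently $\rho^\eps U^\eps\to\rho U$ and $\rho^\eps U^\eps\otimes U^\eps\to\rho U\otimes U$ in $L^1((0,T)\times\Omega)$, and $E^\eps(t)\to E(t)$ for almost every $t$. Statements (2) and (3) follow by weak lower semicontinuity.

\emph{Step 4. The equations and the initial data.} The approximations satisfy the weak continuity equation in all of $\Omega$, so \eqref{w1} holds in the limit. If $\Phi$ vanishes near $x=0$, then for small $\eps$ its support misses both the inner boundary and the kick in \eqref{kick}. Passing to the limit gives \eqref{w2} for such $\Phi$, with the datum $\rho_0U_0$.

For general $\Phi$ we test with $\vartheta_h\Phi$. Here $\vartheta_h$ is radial, vanishes on $B_h$, equals $1$ outside $B_{2h}$, and satisfies $|\nabla\vartheta_h|\le C/h$. The only additional term is
\[
\int_0^\infty\!\!\int_\Omega\mathbb M:(\Phi\otimes\nabla\vartheta_h)\,dxdt .
\]
By symmetry, $\mathbb M$ is even in $x$ and $\nabla\vartheta_h$ is odd. So we may replace $\Phi(t,x)$ by $\Phi(t,x)-\Phi(t,0)$ in this term. It is then at most $C\int_0^T\int_{B_{2h}}|\mathbb M|$, where $\Phi$ vanishes for $t\ge T$. This tends to zero as $h\to0$, since $\mathbb M\in L^1((0,T)\times\Omega)$. Thus \eqref{w2} holds.

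\emph{Step 5. The kick survives.} Clearly $t^{7/8}E(t)\le\Lambda$ almost everywhere in $(0,1)$. By \eqref{late}, $\bar t>0$. For almost every $t<\bar t$, the monotonicity of $E^\eps$ gives
\[
E(t)=\lim E^\eps(t)\ge\lim E^\eps(t_\eps)=\Lambda\,\bar t^{-7/8}.
\]
Letting $t\uparrow\bar t$ proves (1) and completes the proof.
\end{proof}

\section{Proof of Theorem \ref{t2}}

Take $N=1$ and $(\rho_0,u_0)=(1,0)$, and let $(\rho,U)$ be one of the solutions given by Theorem \ref{t1}. We first show that $U\in L^p(0,T;L^\infty)$ for every $p<2$.

Let $\frac12<\sigma<1$ and $0<\alpha<\frac{2-\sigma}3$. By Lemma \ref{l3}, we may apply Lemma \ref{l2} to the approximations with $\theta=\sigma$. Let $t\le t_1$. For $z\ge Z(t)$ the specific volume is bounded above and below, and $u^\eps(t,R)=0$. Hence
\[
\sup_{z\ge Z}|u^\eps|^2\le2\int_Z^R|u^\eps u^\eps_z|\,dz\le C(E^\eps\cD^\eps)^{1/2}.
\]
The labels $z\le Z(t)$ occupy an interval of length at most $\frac32Z(t)$, and $u^\eps$ vanishes at its left end. Hence
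\[
\sup_{z\le Z}|u^\eps|^2\le C(\eps+t^\alpha)\cD^\eps .
\]
We integrate over $(t/2,t)$, use \eqref{dy}, and let $\eps\to0$. Since $\alpha<1/2$, we obtain
\[
\int_{t/2}^t\|U\|_{L^\infty}^2\,ds\le C\big(t^{1/2-\sigma}+t^{\alpha-\sigma}\big)\le Ct^{\alpha-\sigma}.
\]
By H\"older's inequality,
\[
\int_{t/2}^t\|U\|_{L^\infty}^p\,ds\le Ct^{\,1-\frac p2(1+\sigma-\alpha)} .
\]
Given $p<2$, the exponent on the right is positive when $\sigma$ and $\alpha$ are close enough to $1/2$. Dyadic summation then bounds the integral over $(0,t_1)$. For $t\ge t_1$ it suffices to use $\|U\|_{L^\infty}^2\le C\cD$.

Next extend $(\rho,U)$ from $(-R,R)$ to a $2R$-periodic pair, where $2R$ is the period of the torus. The velocity remains in $H^1$, because it vanishes at $\pm R$. The continuity equation holds for periodic test functions by \eqref{w1}. The momentum flux $\mathbb M$ is even about $x=R$, so the cutoff argument in Step 4 of the proof of Theorem \ref{t1} gives the momentum equation across this point as well.

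Finally, regard $\rho$ and $(U,0,\dots,0)$ as functions on $\mathbb T^d$ which depend only on $x_1$. For such fields, \eqref{ns} reduces to the one-dimensional system with the same $\kappa$. We obtain a weak solution issuing from $(1,0)$. The energy inequality and the bounds on $E$ and $\nabla U$ are statements (2) and (3) of Theorem \ref{t1} with $N=1$. Different values of $\Lambda$ give different solutions, and the proof is complete. \qed

\end{document}
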